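\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp stability at most wavenumbers]{Sharp stability at most wavenumbers for time-harmonic acoustic and electromagnetic scattering from trapping obstacles, gratings and rough surfaces}
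\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The solution operator of a trapping scattering problem can grow exponentially along a sequence of wavenumbers $k$. Lafontaine, Spence and Wunsch proved that, for a bounded obstacle in $\R^n$, the cut-off Helmholtz resolvent is nevertheless $O(k^{5n/2+\eta})$ outside a set of wavenumbers of arbitrarily small measure. In this paper we show that the optimal exponent is $n-1$, and we characterize all admissible growth rates by an integral test. The proof rests on the definiteness of an operator pencil and on the Limiting Absorption Principle (LAP), and uses no information on resonances. The upper bound therefore holds for the Helmholtz equation and the Maxwell system with bounded measurable coefficients, for unbounded rough surfaces, and for gratings at oblique incidence. A Lipschitz obstacle with connected complement attains it. We also justify the LAP for plane waves incident on a general lossless structure in a half-space, for almost all directions and wavenumbers, and show that the total field is bounded in mean square.

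\vspace{.2in}
\noindent Keywords: Trapping, resolvent estimate, limiting absorption principle, diffraction gratings, rough surfaces, Helmholtz equation, Maxwell system.
\end{abstract}

\maketitle

\section{Introduction}

The analysis of high-frequency scattering requires bounds on the solution operator that are explicit in the wavenumber $k$. Let $R_H(k)$ be the outgoing resolvent of the Helmholtz equation outside a bounded obstacle in $\R^n$, and let $\chi$ be a compactly supported cut-off function. For star-shaped sound-soft obstacles, $\|\chi R_H(k)\chi\|_{L^2\to L^2}=O(k^{-1})$ \cite{CM08}. For general smooth obstacles the bound is exponential \cite{Burq}, and exponential growth does occur \cite{BCGLL}. On the other hand, wavenumber-explicit convergence theories for numerical methods commonly assume a polynomial bound; see, e.g., \cite{MS}.

Lafontaine, Spence and Wunsch \cite{LSW} showed that this assumption holds for most $k$. For every $\eta>0$ the norm is $O(k^{5n/2+\eta})$ outside a set of arbitrarily small Lebesgue measure. The exponent $2n+\eta$ is obtained in \cite{CS} for compact sound-soft obstacles, and a penetrable disc had been studied earlier in \cite{Cap}. To our knowledge, the optimal exponent has not been determined. Moreover, the method of \cite{LSW} needs a meromorphic continuation of the resolvent and a count of its poles. For gratings the continuation has branch points on the real axis, and for rough surfaces it is not available in general. The explicit high-frequency bounds known to us for such structures assume geometric non-trapping conditions \cite{CM05,ZH}.

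For gratings and plane waves we draw on the recent proof by Hu, Kirsch and Zhong \cite{HKZ} of the Limiting Absorption Principle (LAP) for a plane wave at a bound state in the continuum of a bi-periodic layer. They keep the incident angle fixed and remove the phase factor, so that the wavenumber and the quasi-momentum can be made complex together. The resulting quadratic pencil has a definite self-adjoint linearization. Definiteness gives solvability for $\Im k>0$ and forces the real pole at the bound state to be simple. Near a simple pole, the resolvent exceeds $t$ only on a set of length $O(1/t)$. We use self-adjointness to obtain a similar estimate on a whole interval $[k_0,K]$, whatever the real singularities are, with a constant of order $K^n$.

This determines the optimal growth. For a positive non-decreasing function $\Phi$, the bound $\|\chi R_H(k)\chi\|\le C\,\Phi(k)$ holds outside a set of finite measure for every sound-soft Lipschitz obstacle with connected complement if, and only if,
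\[
\int^\infty \frac{k^{n-2}}{\Phi(k)}\,dk<\infty ;
\]
see Theorems \ref{TH-upper} and \ref{TH-lower}. Thus $k^{n-1}(\log k)^{1+\eta}$ is admissible and $k^{n-1}\log k$ is not. In three dimensions the exponents $15/2$ and $6$ are replaced by $2$. The upper bound is proved for first-order systems. It covers the Maxwell equations, anisotropic $L^\infty$ coefficients, unbounded scatterers and gratings at a fixed angle.

The same estimates apply to plane waves. For non-periodic sound-soft surfaces, the weighted theory of \cite{CE} covers plane waves in two dimensions, but not in three. For the Maxwell system, the results of \cite{LWZ} and \cite{HL} concern decaying sources and assume absorption and a non-trapping condition, respectively. In Theorem \ref{TH-plane} we justify the LAP for almost all incident directions and wavenumbers without periodicity or non-trapping conditions. Sound-hard and perfectly conducting rough surfaces are included. The almost-everywhere form of the statement is familiar from eigenfunction expansions for short-range potentials \cite{Agmon}.

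Apart from the pencil of \cite{HKZ}, used for gratings and plane waves, the main borrowed tool is a classical weak-type inequality for resolvents \cite{dB,BE,Naboko}, which has also been used in the theory of random operators \cite{AENSS}. The cavity in our example traps waves in the same way as the cap of a mushroom billiard \cite{Bun}. Its eigenvalues are separated by averaging over parameters, as is done for flat tori in \cite{Sarnak}.

Section \ref{sec2} formulates the source problems and proves the upper bound. Section \ref{sec3} shows that this bound is optimal, and Section \ref{sec4} treats plane waves. The Appendix contains the weak-type inequality and two auxiliary results.

\section{Stability for acoustic and electromagnetic source problems}\label{sec2}

\subsection{Problem formulation}

Let $n\ge2$ and write $x=(\tilde x,x_n)$. Let $\X$ be either $\R^n$ or the periodic cell $(\R/2\pi\Z)^{n-1}\times\R$, let $|x|$ denote the distance to the origin, and let $\Omega\subset\X$ be open. Norms and inner products without subscript are those of $L^2$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. We consider three closed operators $d$:
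\begin{itemize}
\item[(D)] $d=-i\nabla$ on $H^1_0(\Omega)$ (sound-soft boundary);
\item[(N)] $d=-i\nabla$ on $H^1(\Omega)$ (sound-hard boundary);
\item[(M)] $n=3$ and $d=i\curl$ on $H(\curl,\Omega)$ (perfect conductor).
\end{itemize}
The adjoint $d^*$ is $-i\ddiv$ on $H(\ddiv,\Omega)$, $-i\ddiv$ on $H_0(\ddiv,\Omega)$, and $-i\curl$ on $H_0(\curl,\Omega)$, respectively. In each case the operator
\[
MU:=(d^*v,\,du),\qquad U=(u,v)\in D(M):=D(d)\times D(d^*),
\]
is self-adjoint. Its symbol is $A(\xi)(u,v)=(\xi\cdot v,\,u\xi)$ in the acoustic cases and $A(\xi)(u,v)=(\xi\times v,\,-\xi\times u)$ in case (M). For real $\xi$ the matrix $A(\xi)$ is Hermitian and has norm $|\xi|$. Multiplication by a bounded Lipschitz function $\rho$ preserves $D(M)$, and
\begin{equation}\label{eq:comm}
M(\rho U)=\rho\,MU-iA(\nabla\rho)U .
\end{equation}

\begin{assumption}\label{ass1}
(i) The medium is described by a measurable Hermitian matrix function $\gamma$ on $\Omega$ with $0<\gamma_0\le\gamma(x)\le\gamma_1$.

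(ii) In cases (N) and (M), $\Omega$ is uniformly Lipschitz. That is, there are $r_0,L_0>0$ such that, in the ball of radius $r_0$ around any boundary point, $\Omega$ coincides with a rotated epigraph of an $L_0$-Lipschitz function. In case (D), $\Omega$ is arbitrary.
\end{assumption}

The choice $\Omega=\X$ is allowed, and nothing is assumed about the behavior of $\gamma$ at infinity. We study the equation
\begin{equation}\label{eq:main}
(M-z\gamma)U=F,\qquad z=k+i\epsilon .
\end{equation}
Since $M_\gamma:=\gamma^{-1/2}M\gamma^{-1/2}$ is self-adjoint, for $\epsilon\ne0$ the solution operator is
\begin{equation}\label{eq:R}
R(z)=\gamma^{-1/2}(M_\gamma-z)^{-1}\gamma^{-1/2}.
\end{equation}
It satisfies $R(z)^*=R(\bar z)$ and $\|R(z)\|\le(\gamma_0|\epsilon|)^{-1}$. For $\epsilon>0$ the spectral theorem gives
\begin{equation}\label{eq:pos}
\begin{split}
\epsilon\gamma_0\|R(\bar z)g\|^2&\le\Im\langle R(z)g,g\rangle,\\
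\int_\R\Im\langle R(k+i\epsilon)g,g\rangle\,dk&\le\pi\gamma_0^{-1}\|g\|^2 .
\end{split}
\end{equation}

\begin{example}\label{ex:1}\rm
(a) Let $\gamma=\operatorname{diag}(q,a^{-1})$ in case (D) or (N). Eliminating $v$ shows that the upper left block of $R(z)$ is $zR_H(z)$, where
\[
R_H(z):=(-\ddiv a\nabla-z^2q)^{-1}.
\]

(b) In case (M), let $U=(\boldsymbol H,\boldsymbol E)$ and $\gamma=\operatorname{diag}(\mu_r,\varepsilon_r)$. Then \eqref{eq:main} is the Maxwell system with relative permeability $\mu_r$ and permittivity $\varepsilon_r$.

(c) For a grating at a fixed incident angle, the fields are quasi-periodic with parameter $z\tilde\theta$, where $\tilde\theta\in\R^{n-1}$ and $|\tilde\theta|<1$. Following \cite{HKZ}, we write $U=e^{iz\tilde\theta\cdot\tilde x}V$ with $V$ periodic. Then
\begin{equation}\label{eq:tilt}
(M-z\gamma)U=e^{iz\tilde\theta\cdot\tilde x}(M-z\gamma_\theta)V,\qquad
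\gamma_\theta:=\gamma-A(\tilde\theta,0).
\end{equation}
This is again a problem of the form \eqref{eq:main}, now in the periodic cell. For $a=I$ in (a) and scalar coefficients in (b), $\gamma_\theta$ is uniformly positive exactly when $\operatorname{ess\,inf}q>|\tilde\theta|^2$ and $\operatorname{ess\,inf}\varepsilon_r\mu_r>|\tilde\theta|^2$, respectively. These are the strict forms of the conditions in \cite{HKZ}, and $M-z\gamma_\theta$ linearizes the quadratic pencils used there.
\end{example}

Set $w(x):=e^{-|x|}$. The quantity to be estimated is
\[
\cN(k):=\sup_{0<\epsilon\le1}\|wR(k+i\epsilon)w\|\in[0,\infty].
\]
We fix $k_0>0$. In this section, constants $C$ depend only on $n$, $k_0$, $\gamma_0$, $\gamma_1$ and, in cases (N) and (M), on $r_0$ and $L_0$.

\subsection{Reduction to low spatial frequencies}

The next lemma expresses that a solution with $k\le K$ has locally $O(K^n)$ degrees of freedom.

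\begin{lemma}\label{lem:red}
For every $K\ge k_0$ there is an operator $B$ with $\|B\|\le C$ such that $T:=Bw$ has the following properties.
\begin{itemize}
\item[(i)] $\|T\|_{\HS}^2\le CK^n$.
\item[(ii)] Let $k_0\le k\le K$ and $|\epsilon|\le1$. If $wU\in D(M)$ and $U$ solves \eqref{eq:main} in the sense of distributions, then
\[
\|wU\|\le C\,(\|TU\|+\|wF\|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cE$ be the extension operator from $\Omega$ to $\X$ of Lemma \ref{lem:ext}. Let $\Pi$ be the Fourier projection in $L^2(\X)$ onto $|\xi|\le\Lambda$, where $\Lambda=C_*K\ge1$ and $C_*$ is chosen below. Define $B(u,v):=\Pi\cE u$.

(i) By Plancherel's theorem, $\|\Pi w\|_{\HS}^2\le C\Lambda^n\|w\|^2_{L^2(\X)}$. Moreover $T(u,v)=(\Pi w)(w^{-1}\cE w)u$, and $w^{-1}\cE w$ is bounded.

(ii) We first show that every $Y=(u,v)\in D(M)$ satisfies
\begin{equation}\label{eq:form}
|\langle MY,Y\rangle|\le2\|MY\|\,\bigl[\|BY\|+C\Lambda^{-1}(\|Y\|+\|MY\|)\bigr].
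\end{equation}
Extend $d^*v$ by zero to $\X$. Then $\langle MY,Y\rangle=2\Re\langle\cE u,d^*v\rangle_{L^2(\X)}$. The part $\Pi\cE u$ of $\cE u$ gives the first term in \eqref{eq:form}. For the other part we have
\[
|\langle(I-\Pi)\cE u,\,d^*v\rangle|\le\Lambda^{-1}\|d\cE u\|\,\|d^*v\| .
\]
This is clear in the acoustic cases. In case (M), the zero extension of $\curl v$ is divergence free because $v\in H_0(\curl,\Omega)$. Hence only the component of $\widehat{\cE u}(\xi)$ orthogonal to $\xi$ contributes, and its length is $|\xi\times\widehat{\cE u}(\xi)|/|\xi|$. Since $\|d\cE u\|\le C(\|u\|+\|du\|)$, \eqref{eq:form} follows.

Now take $Y=wU$. By \eqref{eq:comm},
\begin{equation}\label{eq:Y}
(M-z\gamma)Y=wF-iA(\nabla w/w)Y .
\end{equation}
Thus $\|Y\|+\|MY\|\le CX$ with $X:=k\|Y\|+\|wF\|$. We multiply \eqref{eq:Y} by $Y$ and take the real part. The last term drops out because $A(\nabla w/w)$ is Hermitian, so that
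\[
k\langle\gamma Y,Y\rangle=\langle MY,Y\rangle-\Re\langle wF,Y\rangle .
\]
Together with \eqref{eq:form}, this yields
\[
\gamma_0k\|Y\|^2\le CX\|TU\|+C\Lambda^{-1}X^2+\|wF\|\,\|Y\|,
\]
where $C$ is independent of $C_*$. Since $k\le K$,
\[
\Lambda^{-1}X^2\le2C_*^{-1}\bigl(k\|Y\|^2+k^{-1}\|wF\|^2\bigr).
\]
We choose $C_*\ge\max\{4C/\gamma_0,1/k_0\}$, divide by $k$ and apply Young's inequality.
\end{proof}

\subsection{The limiting absorption argument}

Fix $K\ge k_0$ and set $\cF(z):=TR(z)T^*$. It is important that $T$ does not depend on $z$. For gratings this is made possible by the transformation \eqref{eq:tilt}.

\begin{lemma}\label{lem:sand}
Let $k\in[k_0,K]$.
\begin{itemize}
\item[(i)] $\cN(k)\le C\,\bigl(1+\sup_{0<\epsilon\le1}\|\cF(k+i\epsilon)\|\bigr)$.
\item[(ii)] If $\cF(k+i\epsilon)$ converges in norm as $\epsilon\to0+$, then so does $wR(k+i\epsilon)w$.
\end{itemize}
\end{lemma}

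\begin{proof}
(i) Lemma \ref{lem:red} with $U=R(z)wg$ gives
\[
\|wR(z)w\|\le C(\|TR(z)w\|+1).
\]
Taking adjoints and applying the lemma at $\bar z$ with $U=R(\bar z)T^*g$, we obtain
\[
\|TR(z)w\|=\|wR(\bar z)T^*\|\le C(\|\cF(z)\|+1).
\]

(ii) By (i), $\cN(k)<\infty$. Let $z'=k+i\epsilon'$ and $Q:=R(z)-R(z')$. Then
\[
(M-z\gamma)Q=(z-z')\gamma R(z'),
\]
and $Q^*$ satisfies the same identity with $\bar z,\bar z'$. We repeat the two steps of (i) and use $T^*=wB^*$. The result is
\[
\|wQw\|\le C\bigl(\|\cF(z)-\cF(z')\|+|\epsilon-\epsilon'|\,\cN(k)\bigr).
\]
The Cauchy criterion ends the proof.
\end{proof}

\subsection{Stability results}

\begin{theorem}\label{TH-upper}
Let Assumption \ref{ass1} hold.
\begin{itemize}
\item[(i)] For almost every $k>0$, the limit $wR(k+i0)w$ exists in the operator norm.
\item[(ii)] For all $K\ge k_0$ and $t>0$,
\begin{equation}\label{eq:weak}
\bigl|\{k\in[k_0,K]:\cN(k)>t\}\bigr|\le C\,K^n/t .
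\end{equation}
\item[(iii)] Let $\Psi$ be positive and non-decreasing on $[k_0,\infty)$, and let
\begin{equation}\label{eq:test}
\int_{k_0}^\infty\frac{k^{n-1}}{\Psi(k)}\,dk<\infty .
\end{equation}
Then for every $\delta>0$ there is a set $\mathcal D$ with $|\mathcal D|\le\delta$ such that
\[
\|wR(k+i0)w\|\le\cN(k)\le C_\Psi\,\delta^{-1}\Psi(k)\quad\text{for }k\in[k_0,\infty)\setminus\mathcal D .
\]
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:R}, $\cF(z)=Z(M_\gamma-z)^{-1}Z^*$ with $Z=T\gamma^{-1/2}$, and $\|Z\|^2_{\HS}\le CK^n$. Lemma \ref{lem:weak} in the Appendix and Lemma \ref{lem:sand} give (i), since $k_0$ and $K$ are arbitrary. They also give (ii) when $t$ exceeds twice the constant of Lemma \ref{lem:sand} (i). For smaller $t$, \eqref{eq:weak} is trivial because $K\le k_0^{1-n}K^n$.

To prove (iii), set $K_j=2^jk_0$. By monotonicity and \eqref{eq:test}, the sum $\Sigma:=\sum_{j\ge0}K_j^n/\Psi(K_j)$ is finite. For $\lambda>0$, the union of the sets
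\[
\{k\in[K_j,K_{j+1}]:\cN(k)>\lambda\Psi(K_j)\},\qquad j\ge0,
\]
has measure at most $C\Sigma/\lambda$ by (ii). We take $\lambda=C\Sigma/\delta$ and add the null set from (i).
\end{proof}

\begin{remark}\rm
(i) By Example \ref{ex:1} (a), for every $\eta>0$ and every bounded $\chi$ of compact support,
\[
\|\chi R_H(k+i0)\chi\|\le C_{\chi,\eta}\,\delta^{-1}k^{n-1}\bigl(\log(2+k)\bigr)^{1+\eta}
\]
for $k\ge k_0$ outside a set of measure $\delta$. For bounded obstacles, $R_H(k+i0)$ is the usual outgoing resolvent. In the sound-soft case the constant does not depend on the obstacle, although the excluded set does.

(ii) Inequality \eqref{eq:weak} also shows that $\|\chi R_H(k+i0)\chi\|\le C_\chi\delta^{-1}K^{n-2}$ on all but a fraction $\delta$ of the interval $[K,2K]$.
\end{remark}

\section{Optimality of the stability estimate}\label{sec3}

\subsection{Problem formulation}

To attain \eqref{eq:weak} we need about $K^n$ strongly trapped modes below $K$ whose wavenumbers are well separated. For $n\ge3$ a radially symmetric scatterer is not suitable, because its modes have large multiplicities. We use instead a cavity which is joined to the exterior by a tunnel.

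For $s\in[2,3]$ and $b=(b_3,\dots,b_n)\in[4,9]^{n-2}$, let
\begin{align*}
\mathcal C&:=\{0<r<1,\ 0<\varphi<\pi/s\}\times\prod_{i=3}^n\bigl(0,\pi/\sqrt{b_i}\bigr),\\
\mathcal T&:=\bigl(\tfrac1{100},\tfrac1{50}\bigr)\times[-2,0]\times\bigl(\tfrac13,\tfrac23\bigr)^{n-2},\\
\mathcal O_{s,b}&:=[-2,2]^n\setminus(\mathcal C\cup\mathcal T).
\end{align*}
Here $(r,\varphi)$ are polar coordinates in the $(x_1,x_2)$-plane. For $n=2$, the parameter $b$ and the corresponding factors are absent. The cavity $\mathcal C$ is convex. The tunnel $\mathcal T$ meets its face $\varphi=0$, and a face of the cube, perpendicularly and away from the edges. Hence $\mathcal O_{s,b}$ is a compact Lipschitz obstacle with connected complement.

We take $\Omega=\X\setminus\mathcal O_{s,b}$ and consider cases (D) and (M). If $\X=\R^n$, we let $\gamma=I$. In the periodic cell we let $\gamma=I-A(\tilde\theta,0)$ with an arbitrary $|\tilde\theta|<1$, which describes a periodic array of these obstacles. In this section, the constants $c,C>0$ depend only on $n$.

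Let $j_{\nu,l}$ be the $l$-th positive zero of the Bessel function $J_\nu$. We use the following facts for $\nu\ge1$ and $y>0$; see \cite{Watson}. One has $j_{\nu,1}>\nu$, $j_{\nu,l+1}-j_{\nu,l}\ge\pi$, and
\begin{equation}\label{eq:bessel}
|J_\nu(y)|\le\frac{(y/2)^\nu}{\Gamma(\nu+1)},\qquad |J_\nu'(y)|\le1,\qquad J_\nu(\nu)\ge c\,\nu^{-1/3}.
\end{equation}
Moreover, with the Macdonald function $\mathsf K_0$, Watson's formula \cite[\S15.6]{Watson} states that
\begin{equation}\label{eq:watson}
\frac{\partial j_{\nu,l}}{\partial\nu}=2j_{\nu,l}\int_0^\infty\mathsf K_0(2j_{\nu,l}\sinh t)\,e^{-2\nu t}\,dt .
\end{equation}

For a large integer $N$ let $I_N:=\{N,\dots,2N-1\}^n$. For $\sigma=(m,l,p)\in I_N$, where $p=(p_3,\dots,p_n)$, we set
\[
\nu=ms,\qquad j=j_{\nu,l},\qquad k_\sigma:=\Bigl(j^2+\sum_{i=3}^nb_ip_i^2\Bigr)^{1/2}.
\]
The min-max principle for $-\partial_r^2+(\nu^2-\frac14)r^{-2}$, with test functions supported in $[\frac12,1]$, gives $j^2\le4\pi^2l^2+4\nu^2$. Since $l\le\nu$, we obtain
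\begin{equation}\label{eq:range}
2N\le\nu\le6N,\qquad\nu<j\le7\nu,\qquad2N\le k_\sigma\le C_1N-1
\end{equation}
with a constant $C_1=C_1(n)$.

\begin{lemma}\label{lem:quasi}
For large $N$, all $\sigma\in I_N$ and $|k-k_\sigma|\le1$,
\[
\liminf_{\epsilon\to0+}\|wR(k+i\epsilon)w\|\ge\frac{c}{|k-k_\sigma|+2^{-N}} .
\]
In case (D) with $\X=\R^n$, the same lower bound holds for $k\|\chi R_H(k+i0)\chi\|$ if $\chi=1$ on $[-2,2]^n$.
\end{lemma}

\begin{proof}
Let $\psi:=J_\nu(jr)\sin\nu\varphi$. In case (D) we set
\[
u=\psi\prod_{i=3}^n\sin(p_i\sqrt{b_i}\,x_i),\qquad v=-i\nabla u/k_\sigma .
\]
In case (M), with $\beta=p_3\sqrt{b_3}$, we set $u=\curl(\psi\cos(\beta x_3)e_3)$ and
\[
v=\frac{i}{k_\sigma}\curl u=\frac{i}{k_\sigma}\bigl[j^2\psi\cos(\beta x_3)\,e_3-\beta\sin(\beta x_3)\nabla\psi\bigr].
\]
In both cases $U_\sigma=(u,v)$ solves $MU_\sigma=k_\sigma U_\sigma$ in $\mathcal C$ and satisfies the boundary condition on $\partial\mathcal C$.

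The last two inequalities in \eqref{eq:bessel} show that $J_\nu\ge c\nu^{-1/3}$ on an interval of length $c\nu^{-1/3}$ ending at $\nu$. Hence $\|\psi\|\ge c/N$ and $\|u\|\ge c/N$. For $r\le1/20$, the first inequality in \eqref{eq:bessel} and \eqref{eq:range} give
\[
|J_\nu(jr)|\le(7er/2)^\nu\le(10r)^\nu .
\]
The same bound holds for $J_{\nu+1}(jr)$. Using $J_\nu'(y)=\nu J_\nu(y)/y-J_{\nu+1}(y)$, we conclude that $|\psi|+|\nabla\psi|\le CN2^{-2N}$ for $r\le1/20$.

Let $\kappa(r)$ be smooth, with $\kappa=0$ for $r\le1/40$ and $\kappa=1$ for $r\ge1/20$. It vanishes near the mouth of the tunnel. Therefore $Y:=\kappa U_\sigma$, extended by zero to $\Omega$, belongs to $D(M)$. By \eqref{eq:comm}, for large $N$,
\[
\|(M-k_\sigma)Y\|\le2^{-N}\|Y\| .
\]
If $\X=\R^n$, then $Y=R(z)(M-z)Y$. Both $Y$ and $(M-z)Y$ are supported in the cube, where $w\ge c$, and the claim follows. In the periodic cell we use $e^{-iz\tilde\theta\cdot\tilde x}Y$ and \eqref{eq:tilt}. For $R_H$ we use in the same way the function $\kappa u$, which satisfies
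\[
\|(\Delta+k^2)(\kappa u)\|\le\bigl(|k^2-k_\sigma^2|+2^{-N}\bigr)\|\kappa u\| .\qedhere
\]
\end{proof}

\subsection{Separation of the trapped modes}

\begin{lemma}\label{lem:sep}
Let $\delta_N:=N^{1-n}(\log N)^{-3}$. For almost every $(s,b)$ the following holds whenever $N$ is a sufficiently large power of two. At least $N^n/2$ indices $\sigma\in I_N$ satisfy
\[
|k_\sigma-k_{\sigma'}|\ge\delta_N\quad\text{for all }\sigma'\in I_N\setminus\{\sigma\}.
\]
\end{lemma}

\begin{proof}
For $\sigma=(m,l,p)\ne\sigma'=(m',l',p')$, let $\mu(\sigma,\sigma')$ be the Lebesgue measure of the set of parameters $(s,b)$ with $|k_\sigma-k_{\sigma'}|<\delta_N$. Write $j'=j_{m's,l'}$.

\emph{Case 1: $p\ne p'$.} Choose $i$ such that $|p_i-p_i'|$ is maximal. The difference $k_\sigma^2-k_{\sigma'}^2$ is an affine function of $b_i$, with slope of modulus at least $2N|p_i-p_i'|$. On the set in question it is at most $CN\delta_N$ in modulus. Thus $\mu(\sigma,\sigma')\le C\delta_N/|p-p'|$.

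If $p=p'$, then by \eqref{eq:range} the inequality $|k_\sigma-k_{\sigma'}|<\delta_N$ implies $|j-j'|<C\delta_N$.

\emph{Case 2: $p=p'$ and $m=m'$.} Then $|j-j'|\ge\pi$, so $\mu(\sigma,\sigma')=0$ for large $N$.

\emph{Case 3: $p=p'$ and $m\neq m'$,} say $m>m'$. After a change of variable, \eqref{eq:watson} reads $\nu\,\partial_\nu j_{\nu,l}=\cG(\nu,j_{\nu,l})$, where
\[
\cG(\nu,j):=j\int_0^\infty\mathsf K_0(y)\,e^{-t}dt,\qquad y=2j\sinh\frac{t}{2\nu}.
\]
Consider the rectangle $2N\le\nu\le6N$, $2N\le j\le42N$. There $y\ge t/3$ for all $t$, and $y\le C$ for $t\le2$. The function $\mathsf K_0$ is decreasing and integrable, $\mathsf K_1=-\mathsf K_0'$ is positive and decreasing, and $y\mathsf K_1(y)$ is bounded. Consequently,
\begin{align*}
\partial_\nu\cG&=\frac{j^2}{\nu^2}\int_0^\infty\mathsf K_1(y)\,t\cosh\frac{t}{2\nu}\,e^{-t}dt\ \ge\ c,\\
|\partial_j\cG|&=\Bigl|\int_0^\infty\bigl[\mathsf K_0(y)-y\mathsf K_1(y)\bigr]e^{-t}dt\Bigr|\ \le\ C
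\end{align*}
on the rectangle. The function $f(s):=j_{ms,l}-j_{m's,l'}$ therefore satisfies
\[
sf'(s)=\cG(ms,j)-\cG(m's,j')\ge c\,(m-m')-C|f(s)| .
\]
For large $N$ it follows that $f'\ge c(m-m')$ wherever $|f|\le C\delta_N$. Thus $f$ can pass through the band $(-C\delta_N,C\delta_N)$ only once, and $\mu(\sigma,\sigma')\le C\delta_N/(m-m')$.

Adding the three cases, we find for each $\sigma$ that
\[
\sum_{\sigma'\ne\sigma}\mu(\sigma,\sigma')\le C\delta_NN^{n-1}\log N=C(\log N)^{-2}.
\]
By Markov's inequality, the parameters for which more than half of the indices fail the separation condition form a set of measure at most $C(\log N)^{-2}$. This is summable over the powers of two, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Optimality results}

\begin{theorem}\label{TH-lower}
For almost every $(s,b)$, the obstacle $\mathcal O_{s,b}$ has the following properties in cases (D) and (M), both in $\R^n$ and as a periodic array at any incident angle.
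\begin{itemize}
\item[(i)] If $N$ is a sufficiently large power of two and $N^{n-1}(\log N)^3\le t\le2^{N/2}$, then
\[
\bigl|\{k\in[N,C_1N]:\|wR(k+i0)w\|>t\}\bigr|\ge c\,N^n/t .
\]
\item[(ii)] If $\Psi$ is positive and non-decreasing and the integral in \eqref{eq:test} diverges, then the set $\{k\ge k_0:\|wR(k+i0)w\|>\Psi(k)\}$ has infinite measure.
\end{itemize}
For the sound-soft obstacle in $\R^n$, both assertions also hold for $k\|\chi R_H(k+i0)\chi\|$, where $\chi=1$ on $[-2,2]^n$.
\end{theorem}

\begin{proof}
(i) Let $c_2\in(0,1/2)$ be small. For the indices provided by Lemma \ref{lem:sep}, the intervals $|k-k_\sigma|<c_2/t$ are disjoint, because $1/t\le\delta_N$. They lie in $[N,C_1N]$. By Lemma \ref{lem:quasi}, at almost every point of these intervals the norm is at least $c/(c_2/t+2^{-N})>t$.

(ii) By monotonicity, $\sum_NN^n/\Psi(C_1N)=\infty$, where $N$ runs through the large powers of two. Set $t_N:=\max\{N^n,\Psi(C_1N)\}$. Then $\sum_NN^n/t_N=\infty$ as well. The terms with $t_N>2^{N/2}$ have a finite sum, and (i) applies to the others. Since the intervals $[N,C_1N]$ have bounded overlap, the claim follows.
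\end{proof}

\begin{remark}\rm
Taking $\Psi(k)=Ck\,\Phi(k)$ in Theorems \ref{TH-upper} and \ref{TH-lower} gives the integral test stated in the Introduction. Optimality refers to the class of all scatterers considered. We do not claim it for subclasses, such as smooth or sound-hard obstacles.
\end{remark}

\section{Existence and stability for plane wave incidence}\label{sec4}

\subsection{Problem formulation}

Let $\X=\R^n$, let Assumption \ref{ass1} hold, and fix $\tau\in(0,1)$.

\begin{assumption}\label{ass2}
The half-space $\{x_n>0\}$ is contained in $\Omega$, and $\gamma=I$ there. Moreover, $\gamma_\theta\ge\gamma_*>0$ in $\Omega$ for all $|\tilde\theta|\le\tau$.
\end{assumption}

In the isotropic cases of Example \ref{ex:1}, the last condition holds for every $\tau<1$ if $q\ge1$ or $\varepsilon_r\mu_r\ge1$, respectively. Note that $\gamma_*\le1-\tau$. From now on, constants may also depend on $\tau$ and $\gamma_*$.

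For $|\tilde\theta|<\tau$ let $\theta_n:=(1-|\tilde\theta|^2)^{1/2}$ and $\hat\theta:=(\tilde\theta,-\theta_n)$. The incident wave is
\[
U^{in}(x)=P\,e^{iz\hat\theta\cdot x},\qquad A(\hat\theta)P=P,\quad|P|=1,
\]
where the polarization $P$ depends measurably on $\tilde\theta$. Let $\zeta=\zeta(x_n)$ be smooth, equal to zero for $x_n\le1$ and equal to one for large $x_n$. We look for the total field in the form
\begin{equation}\label{eq:total}
U=\zeta U^{in}+e^{iz\tilde\theta\cdot\tilde x}V .
\end{equation}
By \eqref{eq:comm} and \eqref{eq:tilt}, the equation $(M-z\gamma)U=0$ becomes
\begin{equation}\label{eq:V}
(M-z\gamma_\theta)V=S,\qquad S:=i\zeta'(x_n)\,e^{-iz\theta_nx_n}A(e_n)P .
\end{equation}
The source $S$ is bounded but does not decay in $\tilde x$.

\begin{lemma}\label{lem:abs}
Let $0<\epsilon<1/8$. Equation \eqref{eq:V} has exactly one solution such that $e^{-\delta|x|}V\in D(M)$ for all $\delta>0$. The field $U=U(z,\tilde\theta)$ in \eqref{eq:total} does not depend on $\zeta$. The function $wU$ is holomorphic in $z$ and jointly measurable in $(z,\tilde\theta)$, and
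\begin{equation}\label{eq:tail}
\|wU\|_{L^2(\Omega\cap\{|x|>1/\epsilon\})}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=e^{-\delta|x|}$ with $0<\delta\le\epsilon\gamma_*/2$. Then \eqref{eq:V} is equivalent to
\[
\bigl[M-z\gamma_\theta+iA(\nabla\rho/\rho)\bigr](\rho V)=\rho S .
\]
Since $\|(M-z\gamma_\theta)^{-1}\|\le(\epsilon\gamma_*)^{-1}$, a Neumann series inverts the operator in brackets, with norm at most $2/(\epsilon\gamma_*)$. The solutions for different $\delta$ coincide because the weighted spaces are nested. This gives existence, uniqueness and the dependence on the parameters. Independence of $\zeta$ follows from uniqueness.

We now take $\zeta(x_n)=\zeta_0(\epsilon x_n)$, where $\zeta_0=0$ on $(-\infty,1]$ and $\zeta_0=1$ on $[2,\infty)$. Then
\begin{equation}\label{eq:S}
|S|\le C\epsilon,\qquad\operatorname{supp}S\subset\{1/\epsilon\le x_n\le2/\epsilon\}.
\end{equation}
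With $\delta=\epsilon\gamma_*/2$ we get $\|\rho V\|\le C\epsilon^{-n/2}$, hence $\|e^{-|x|/4}U\|\le C\epsilon^{-n/2}$. The left-hand side of \eqref{eq:tail} is thus at most $Ce^{-3/(4\epsilon)}\epsilon^{-n/2}$, which is bounded.
\end{proof}

We keep this choice of $\zeta$. If $\Omega$ and $\gamma$ are $2\pi$-periodic in $\tilde x$, then by uniqueness $V$ is the square-integrable solution of \eqref{eq:V} in the periodic cell. For a bi-periodic layer, $U$ is therefore the absorbing solution studied in \cite{HKZ}.

\subsection{The limiting absorption argument}

\begin{lemma}\label{lem:dual}
Let $k>0$ and $0<\epsilon<1/8$. If $g\in L^2(\Omega)$ vanishes for $|x|>1/\epsilon$, then
\[
\int_{|\tilde\theta|<\tau}|\langle U(z,\tilde\theta),g\rangle|^2\,d\tilde\theta\le Ck^{1-n}\,\Im\langle R(z)g,g\rangle .
\]
\end{lemma}

\begin{proof}
Let $W:=R(\bar z)g$ and $\tau':=\tau+\gamma_*/2$. For $L>0$, the weight
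\[
\rho:=\exp\bigl(\tau'\min\{(\epsilon|\tilde x|-1)_+,\,L\}\bigr)
\]
equals one on the support of $g$. Hence
\[
(M-\bar z\gamma)(\rho W)=g-iA(\nabla\rho/\rho)\,\rho W .
\]
Multiplying by $\rho W$ and taking the imaginary part gives
\[
\bigl\langle[\epsilon\gamma+A(\nabla\rho/\rho)]\rho W,\,\rho W\bigr\rangle=\Im\langle R(z)g,g\rangle .
\]
The vector $\nabla\rho/\rho$ is horizontal and has length at most $\epsilon\tau'$. By Assumption \ref{ass2}, the matrix in brackets is therefore at least $\epsilon\gamma_*/2$. Letting $L\to\infty$, we obtain
\begin{equation}\label{eq:CT}
\epsilon\,\|e^{\tau'\epsilon|\tilde x|}W\|^2\le C\,\Im\langle R(z)g,g\rangle .
\end{equation}

In particular, $W_\theta:=e^{-i\bar z\tilde\theta\cdot\tilde x}W$ belongs to $D(M)$, decays exponentially in $\tilde x$ in the $L^2$ sense, and solves $(M-\bar z\gamma_\theta)W_\theta=e^{-i\bar z\tilde\theta\cdot\tilde x}g$. Let $S_L$ be the restriction of $S$ to $|x|<L$, and let $V_L:=(M-z\gamma_\theta)^{-1}S_L$. Then
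\[
\langle e^{iz\tilde\theta\cdot\tilde x}V_L,g\rangle=\langle S_L,W_\theta\rangle .
\]
By the proof of Lemma \ref{lem:abs}, $V_L\to V$ locally as $L\to\infty$. Since $\zeta g=0$, it follows that $\langle U,g\rangle=\int S\cdot\overline{W_\theta}\,dx$. By \eqref{eq:S} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|\langle U,g\rangle|^2\le C\epsilon\int_{1/\epsilon}^{2/\epsilon}\sup_{|\omega|<\tau}|H(\tilde\theta,\omega,x_n)|^2\,dx_n ,
\end{equation}
where
\[
H(\tilde\theta,\omega,x_n):=\int_{\R^{n-1}}e^{ik\tilde\theta\cdot\tilde x-\epsilon\omega\cdot\tilde x}\,\overline{W(\tilde x,x_n)}\,d\tilde x .
\]
We apply the Sobolev embedding in $\omega$ and then Plancherel's theorem in $k\tilde\theta$. This gives
\begin{align*}
\int\sup_{|\omega|<\tau}|H|^2d\tilde\theta
&\le C\sum_{|\alpha|\le n}\int_{|\omega|<\tau}\int_{\R^{n-1}}|\partial_\omega^\alpha H|^2\,d\tilde\theta\,d\omega\\
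&\le Ck^{1-n}\int_{\R^{n-1}}(1+\epsilon|\tilde x|)^{2n}e^{2\tau\epsilon|\tilde x|}\,|W(\tilde x,x_n)|^2d\tilde x .
\end{align*}
The weight in the last integral is at most $Ce^{2\tau'\epsilon|\tilde x|}$. Now \eqref{eq:CS} and \eqref{eq:CT} yield the assertion.
\end{proof}

\subsection{Existence and stability results}

For $h>0$ let $\Omega_h:=\Omega\cap\{|x|<h\}$. We say that the LAP holds at $(k,\tilde\theta)$ if $\chi U(k+i\epsilon,\tilde\theta)$ converges in $D(M)$ as $\epsilon\to0+$ for every $\chi\in C_0^\infty(\R^n)$. The limit $U(k,\tilde\theta)$ then solves $(M-k\gamma)U=0$ and satisfies the boundary condition.

\begin{theorem}\label{TH-plane}
Let Assumptions \ref{ass1} and \ref{ass2} hold, in any of the cases (D), (N) and (M).
\begin{itemize}
\item[(i)] For almost every $|\tilde\theta|<\tau$, the LAP holds at almost every $k>0$. Moreover, for $K\ge k_0$,
\[
\frac1K\int_K^{2K}\int_{|\tilde\theta|<\tau}\|U(k,\tilde\theta)\|^2_{L^2(\Omega_h)}\,d\tilde\theta\,dk\le C_h .
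\]
\item[(ii)] Suppose that $\Omega$ and $\gamma$ are $2\pi$-periodic in $\tilde x$. Then for every $|\tilde\theta|<\tau$, the LAP holds at almost every $k>0$, and
\[
\frac1K\int_K^{2K}\|U(k,\tilde\theta)\|^2_{L^2(\Omega_h)}\,dk\le C_hK^{n-1}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $T$ be the operator of Lemma \ref{lem:red} for the interval $[k_0,2K]$, and let $(\phi_\ell)$ be an orthonormal basis of its target space. Let $g_\ell$ be the restriction of $T^*\phi_\ell$ to $|x|\le1/\epsilon$. These functions do not depend on $k$ or $\tilde\theta$, and $\sum_\ell\|g_\ell\|^2\le CK^n$. Lemma \ref{lem:red} with $F=0$ and \eqref{eq:tail} give
\begin{equation}\label{eq:sum}
\|wU\|^2\le C\|TU\|^2\le C+C\sum_\ell|\langle U,g_\ell\rangle|^2 .
\end{equation}
We integrate in $\tilde\theta$ by Lemma \ref{lem:dual} and then in $k$ by \eqref{eq:pos}. For $0<\epsilon<1/8$ this yields
\begin{equation}\label{eq:hardy}
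\int_K^{2K}\int_{|\tilde\theta|<\tau}\|wU(k+i\epsilon,\tilde\theta)\|^2d\tilde\theta\,dk\le CK+CK^{1-n}K^n\le CK .
\end{equation}
By Fubini's theorem and Fatou's lemma, for almost every $\tilde\theta$ the function $wU(\cdot,\tilde\theta)$ satisfies the hypotheses of Lemma \ref{lem:bv} over $(K,2K)$. Hence $wU(k+i\epsilon,\tilde\theta)$ converges in $L^2$ for almost every $k$ in this interval. By \eqref{eq:Y} it converges in $D(M)$ as well. Since $k_0$ is arbitrary, countably many such intervals cover $(0,\infty)$. The estimate follows from \eqref{eq:hardy} and Fatou's lemma.

(ii) We work in the periodic cell with the coefficient $\gamma_\theta$, the resolvent $R_\theta(z)=(M-z\gamma_\theta)^{-1}$, and the periodic field $U_\theta:=e^{-iz\tilde\theta\cdot\tilde x}U$. There, \eqref{eq:S} gives $\|S\|^2\le C\epsilon$. Thus $\|V\|\le C\epsilon^{-1/2}$, and \eqref{eq:tail} and \eqref{eq:sum} hold for $U_\theta$. If $g$ vanishes for $|x|>1/\epsilon$, then by \eqref{eq:pos},
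\[
|\langle U_\theta,g\rangle|^2=|\langle S,R_\theta(\bar z)g\rangle|^2\le C\,\Im\langle R_\theta(z)g,g\rangle .
\]
Integration in $k$ gives $\int_K^{2K}\|wU_\theta\|^2dk\le CK^n$, uniformly in $\epsilon$. We conclude as in (i).
\end{proof}

\begin{remark}\rm
(i) By part (i), trapping has no effect on the order of the mean local energy. It is the same as that of the incident wave.

(ii) By part (ii) and Chebyshev's inequality, the field diffracted by a grating at a fixed angle is $O(k^{n/2+\eta})$ outside a set of arbitrarily small measure. We do not know whether this exponent is optimal.

(iii) For non-periodic structures, Theorem \ref{TH-plane} singles out the solution by the LAP. It does not provide a radiation condition that characterizes this solution at a fixed real wavenumber.
\end{remark}

\section{Appendix}

\subsection{A weak-type inequality}

\begin{lemma}[see \cite{dB,BE,Naboko,AENSS}]\label{lem:weak}
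Let $\mathcal A$ be self-adjoint in a separable Hilbert space, let $Z$ be a Hilbert--Schmidt operator, and let $\cF(z)=Z(\mathcal A-z)^{-1}Z^*$.
\begin{itemize}
\item[(i)] For almost every $k\in\R$, $\cF(k+i\epsilon)$ converges in the Hilbert--Schmidt norm as $\epsilon\to0+$.
\item[(ii)] There is an absolute constant $C$ such that, for all $t>0$,
\[
\bigl|\{k\in\R:\sup_{\epsilon>0}\|\cF(k+i\epsilon)\|>t\}\bigr|\le C\,\|Z\|_{\HS}^2/t .
\]
\end{itemize}
\end{lemma}

Part (i) is the theorem of de Branges and Birman--Entina; see also \cite[\S6.1]{Yafaev}. Since we use (ii) with the supremum over $\epsilon$, we include the classical determinant argument.

\begin{proof}[Proof of (ii)]
For $\Im z>0$, the operator $\cF(z)$ is of trace class and $\Im\cF(z)\ge0$. Therefore
\[
(I-i\cF/t)^*(I-i\cF/t)=I+2\Im\cF/t+\cF^*\cF/t^2\ge I+\cF^*\cF/t^2 .
\]
It follows that $f(z):=\log|\det(I-i\cF(z)/t)|$ is harmonic in the upper half-plane, and that
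\[
\tfrac12\log\bigl(1+\|\cF(z)\|^2/t^2\bigr)\le f(z)\le\frac{\operatorname{tr}|\cF(z)|}{t}\le\frac{\|Z\|^2_{\HS}}{t\,\Im z}.
\]
By the Herglotz representation, $f$ is the Poisson integral of a positive measure of total mass $\lim_{y\to\infty}\pi yf(iy)\le\pi\|Z\|_{\HS}^2/t$. On the set in (ii) we have $\sup_\epsilon f(k+i\epsilon)>\frac12\log2$. The Hardy--Littlewood maximal inequality for finite measures ends the proof.
\end{proof}

\subsection{Boundary values of holomorphic functions}

\begin{lemma}\label{lem:bv}
Let $f$ be holomorphic in the rectangle $k_1<\Re z<k_2$, $0<\Im z<\epsilon_0$, with values in a separable Hilbert space. Suppose that $\|f\|^2$ is integrable over the rectangle and that
\[
\liminf_{\epsilon\to0+}\int_{k_1}^{k_2}\|f(k+i\epsilon)\|^2dk<\infty .
\]
Then $f(k+i\epsilon)$ converges in norm for almost every $k\in(k_1,k_2)$.
\end{lemma}

\begin{proof}
Choose $k_1'<k_2'$ arbitrarily close to $k_1$ and $k_2$ such that $\|f\|$ is integrable on the two vertical segments above them. Along some sequence $\epsilon\to0$, the functions $f(\cdot+i\epsilon)$ converge weakly in $L^2$ to a function $f_0$. By Cauchy's formula, $f$ is the Cauchy integral of $f_0$ over $(k_1',k_2')$ plus a function that is holomorphic across this interval. That Cauchy integral is the Poisson integral of an $L^2$ function, namely of the Riesz projection of $f_01_{(k_1',k_2')}$. It converges at every Lebesgue point of this function.
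\end{proof}

\subsection{An extension operator}

\begin{lemma}\label{lem:ext}
Under Assumption \ref{ass1} (ii) there is a linear operator $\cE:L^2(\Omega)\to L^2(\X)$ with $(\cE u)|_\Omega=u$ and the following properties.
\begin{itemize}
\item[(i)] $\|\rho\,\cE u\|\le C\|\rho u\|$ for every weight $\rho>0$ on $\X$ with $|\nabla\log\rho|\le1$.
\item[(ii)] $\|d\cE u\|\le C(\|u\|+\|du\|)$ for $u\in D(d)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (D) we extend by zero. In the other cases we use the standard reflection. Take a smooth partition of unity $(\chi_\ell)$ on $\X$ with bounded overlap, uniformly bounded gradients, and supports of a fixed small diameter depending on $r_0$ and $L_0$. If the support of $\chi_\ell$ does not meet $\partial\Omega$, extend $\chi_\ell u$ by zero.

Otherwise, regard $\chi_\ell u$ as defined on an epigraph $\{x_n>f(\tilde x)\}$. Extend it by its pull-back under the bi-Lipschitz involution
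\[
(\tilde x,x_n)\mapsto(\tilde x,\,2f(\tilde x)-x_n),
\]
as a function in case (N) and as a one-form in case (M). Bi-Lipschitz pull-backs are bounded in $L^2$ and commute with the exterior derivative. After flattening the boundary, the extension is the reflection in a hyperplane. It preserves the trace of a function and the tangential trace of a one-form, so it is bounded in $H^1$ and in $H(\curl)$, respectively.

Let $\cE u$ be the sum of these extensions. Each of them is supported within a fixed distance of the support of $\chi_\ell$, and $\rho$ varies by a bounded factor on such a set. Bounded overlap now gives (i) and (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151--218.

\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz, Moment analysis for localization in random Schr\"odinger operators, Invent. Math. 163 (2006), 343--413.

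\bibitem{BCGLL} T. Betcke, S. N. Chandler-Wilde, I. G. Graham, S. Langdon and M. Lindner, Condition number estimates for combined potential integral operators in acoustics and their boundary element discretisation, Numer. Methods Partial Differential Equations 27 (2011), 31--69.

\bibitem{BE} M. Sh. Birman and S. B. Entina, The stationary method in the abstract theory of scattering, Math. USSR-Izv. 1 (1967), 391--420.

\bibitem{dB} L. de Branges, Perturbations of self-adjoint transformations, Amer. J. Math. 84 (1962), 543--560.

\bibitem{Bun} L. A. Bunimovich, Mushrooms and other billiards with divided phase space, Chaos 11 (2001), 802--808.

\bibitem{Burq} N. Burq, D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel, Acta Math. 180 (1998), 1--29.

\bibitem{Cap} Y. Capdeboscq, On the scattered field generated by a ball inhomogeneity of constant index, Asymptot. Anal. 77 (2012), 197--246.

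\bibitem{CE} S. N. Chandler-Wilde and J. Elschner, Variational approach in weighted Sobolev spaces to scattering by unbounded rough surfaces, SIAM J. Math. Anal. 42 (2010), 2554--2580.

\bibitem{CM05} S. N. Chandler-Wilde and P. Monk, Existence, uniqueness, and variational methods for scattering by unbounded rough surfaces, SIAM J. Math. Anal. 37 (2005), 598--618.

\bibitem{CM08} S. N. Chandler-Wilde and P. Monk, Wave-number-explicit bounds in time-harmonic scattering, SIAM J. Math. Anal. 39 (2008), 1428--1455.

\bibitem{CS} S. N. Chandler-Wilde and S. Sadeghi, Integral equation methods for scattering by general compact obstacles: wavenumber-explicit estimates, preprint, 2026.

\bibitem{HL} H. Haddar and A. Lechleiter, Electromagnetic wave scattering from rough penetrable layers, SIAM J. Math. Anal. 43 (2011), 2418--2443.

\bibitem{HKZ} G. Hu, A. Kirsch and Y. Zhong, Limiting absorption principle for time-harmonic acoustic and electromagnetic scattering of plane waves from a bi-periodic inhomogeneous layer, arXiv:2603.05013, 2026.

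\bibitem{LSW} D. Lafontaine, E. A. Spence and J. Wunsch, For most frequencies, strong trapping has a weak effect in frequency-domain scattering, Comm. Pure Appl. Math. 74 (2021), 2025--2063.

\bibitem{LWZ} P. Li, H. Wu and W. Zheng, Electromagnetic scattering by unbounded rough surfaces, SIAM J. Math. Anal. 43 (2011), 1205--1231.

\bibitem{MS} J. M. Melenk and S. Sauter, Wavenumber explicit convergence analysis for Galerkin discretizations of the Helmholtz equation, SIAM J. Numer. Anal. 49 (2011), 1210--1243.

\bibitem{Naboko} S. N. Naboko, Nontangential boundary values of operator-valued $R$-functions in a half-plane, Leningrad Math. J. 1 (1990), 1255--1278.

\bibitem{Sarnak} P. Sarnak, Values at integers of binary quadratic forms, in: Harmonic Analysis and Number Theory, CMS Conf. Proc. 21, Amer. Math. Soc., 1997, 181--203.

\bibitem{Watson} G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge University Press, 1944.

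\bibitem{Yafaev} D. R. Yafaev, Mathematical Scattering Theory: General Theory, Amer. Math. Soc., 1992.

\bibitem{ZH} L. Zhu and G. Hu, Stability of grating diffraction problems for plane wave incidence: explicit dependence on wavenumbers and incident angles, J. Math. Anal. Appl. 531 (2024).

\end{thebibliography}

\end{document}
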